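# A short proof that Farey graphs are totally geodesic in the pants graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aramayona, Parlier and Shackleton proved that every Farey graph embedded in a pants graph is totally geodesic. We give a short proof. Project a pants decomposition to the Farey graph, and average the least and greatest distances from a base vertex to the projection. This average changes by at most 1 under an elementary move, and the theorem follows at once. As a supplement, we construct a distance non-increasing retraction onto each Farey subgraph, answering a question of the same authors.

## 1. Introduction

Let Σ be a compact, connected, orientable surface. The vertices of the *pants graph* 𝒫(Σ) are the pants decompositions of Σ. Two are adjacent if they differ by an *elementary move*, which replaces one curve by another that meets it once in a one-holed torus or twice in a four-holed sphere. A subgraph is *totally geodesic* if it contains every geodesic joining two of its vertices.

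The *Farey graph* ℱ has as vertices the *slopes* p/q ∈ ℚ ∪ {∞}, written in lowest terms with q ≥ 0 and ∞ = 1/0. Put

$$\Delta(p/q,\;p'/q')=|pq'-p'q|.$$

Two slopes are adjacent when Δ = 1, and d denotes distance in ℱ. We freely change coordinates by SL₂(ℤ), which preserves Δ.

**Theorem A** (Aramayona–Parlier–Shackleton [1]). *The image of every simplicial embedding ℱ → 𝒫(Σ) is totally geodesic.*

### Previous proofs

The known proofs use the subsurface projection of Masur and Minsky [6], which sends a pants decomposition to a set of slopes. The difficulty is that this set can have diameter 2.

- The original proof [1] chooses slopes along a path, looking one or two moves ahead. It needs a nested case analysis, and an appendix for a four-holed sphere with two boundary circles glued together.
- Aramayona, Lecuire, Parlier and Shackleton [2, §4] gave the simplest proof I know of, which also allows simultaneous moves. It uses five lemmas, the main one proved by identifying a configuration of two arcs and following it through three figures. It then builds a path inductively, again looking two moves ahead, with one case for the torus and four for the sphere.
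- Taylor and Zupan [7] extended the theorem to products of Farey graphs by a longer argument. See also Estévez [3].

### What is new

The proof below makes two simplifications.

1. **One function replaces the construction of a path.** We show that the average of the least and greatest distances to the projection is 1-Lipschitz. There are no slopes to choose and no looking ahead.
2. **Parity replaces the analysis of configurations.** The only value Δ ≤ 6 that allows distance greater than 2 is Δ = 5. In the one situation where this matters, Δ is at most 3 or is even.

The argument needs no figures. The torus, the sphere and the sphere with glued boundary circles are handled together. Section 2 recalls standard background, and Section 3 is the whole proof.

Several ingredients have precedents, though none is assumed here. Lemma 1(a) is implicit in [1] and appears in [7, Lemma 3.1]. The count 2k + e in its proof appears in [3], and the arithmetic for Δ ≤ 4 is [2, Lemma 4.2]. Lemma 2 is a symmetric variant of [2, Lemma 4.5], and the situation in its proof is also studied in [7, Lemmas 3.4 and 3.7].

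Section 4, which is not needed for Theorem A, constructs a distance non-increasing retraction of 𝒫(Σ) onto any Farey subgraph. Its existence was left open in [1, §1]. Forgetful maps give one when the relevant subsurface has the same genus as Σ [2, §3]. I know of no earlier construction in general.

## 2. Background

### Farey subgraphs

Let Q be a pants decomposition with one curve removed. Cutting Σ along Q leaves pairs of pants and one further component Y, a one-holed torus or a four-holed sphere. A *curve of Y* means an essential, non-peripheral simple closed curve in Y.

Collapse each boundary circle of Y to a marked point. The result is either the torus T = ℝ²/ℤ² with one marked point, or the sphere T/±1 marked at its four branch points. In both cases a curve of Y lifts to a simple loop in T, of some homology class ±(q, p). This identifies the curves of Y with the slopes p/q, and elementary moves in Y with the edges of ℱ (see [4, §2.2]). So the pants decompositions containing Q span a copy ℱ_Q of ℱ.

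Every embedded Farey graph is some ℱ_Q. This is well known [1, 5], and we recall the reason. Suppose R ∪ {α} and R ∪ {α′} are two vertices of a triangle in 𝒫(Σ). The third vertex contains R, since otherwise it would contain both of the crossing curves α and α′. Any two triangles of ℱ are joined by a chain of triangles sharing edges, so the image of an embedding lies in a single ℱ_Q. Each edge of a Farey graph lies in exactly two triangles, so following such chains in ℱ_Q shows that the image is all of ℱ_Q.

The last step also settles the closed torus, if its pants graph is taken to be ℱ. We may therefore give Σ a hyperbolic metric with geodesic boundary, and take all curves to be geodesics. Fix Q and Y from now on.

### Pieces and their slopes

A multicurve M meets Y in finitely many disjoint essential arcs and curves of Y, ignoring any curves of M that lie in ∂Y. We call these the *pieces* of M. A piece is a *seam* if it joins two different boundary circles of Y, called its *ends*. Seams occur only when Y is a four-holed sphere.

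For each piece b, exactly one curve of Y does not cross b, as one sees by cutting along b. This curve is the *slope* of b. We apply Δ and d to pieces through their slopes, and write π(M) for the set of slopes of the pieces of M.

For a pants decomposition P, the set π(P) is finite and, by maximality of P, non-empty. Moreover,

$$\pi(P)=\{\delta\}\quad\text{whenever }P\text{ contains a curve }\delta\text{ of }Y. \tag{1}$$

After the collapse, each piece b gives a simple loop $\hat b$ in T.

- If b is a seam, $\hat b$ is its full preimage.
- Otherwise b has become a loop through at most one marked point, and $\hat b$ is a lift mapping bijectively onto it.

The homology class of $\hat b$ gives the slope of b. Indeed, slide the curve that does not cross b onto b, and lift this homotopy.

## 3. Proof of Theorem A

**Lemma 1.** *Let a and b be pieces.*

**(a)** *If they do not cross, then Δ(a, b) ≤ 2, with equality only if they are seams with the same pair of ends.*

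**(b)** *If they cross at most twice, then d(a, b) ≤ 2, unless they are seams with different pairs of ends.*

*Proof.* We may assume a ≠ b. Let them cross k times in the interior of Y. The loops $\hat a$ and $\hat b$ have at least Δ(a, b) points in common. Counting these points gives

$$\Delta(a,b)\le\begin{cases}2k+e&\text{if }a,b\text{ are seams with }e\text{ common ends},\\ k+1&\text{if they are not both seams.}\end{cases}$$

Taking k = 0 proves (a).

If a seam lifts to a path in ℝ² from u to v, where u, v ∈ (½ℤ)², then its loop has class ±2(v − u). Modulo 2 this depends only on the ends of the seam. So Δ is even for seams with the same pair of ends.

Outside the exception in (b), we therefore have Δ(a, b) ∈ {0, 1, 2, 3, 4, 6}. If the slopes differ, take them to be ∞ and p/q, so that q = Δ(a, b). The only units modulo q are ±1, so |p − nq| = 1 for some integer n. This n is adjacent to both slopes. ∎

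**Lemma 2.** *If P and P′ are adjacent in 𝒫(Σ), then at least one of the following holds.*

**(i)** *Each slope in either of π(P), π(P′) is within distance 1 of a slope in the other.*

**(ii)** *The sets π(P) and π(P′) intersect, and d(s, s′) ≤ 2 for all s ∈ π(P) and s′ ∈ π(P′).*

*Proof.* Let R = P ∩ P′. We use the following observation.

> (∗) Suppose some curve δ of Y neither belongs to R nor crosses R. Then every boundary circle of Y on which no piece of R ends lies in R ∪ ∂Σ.

This holds because R ∪ {δ} is a maximal multicurve, and such a circle does not cross it.

If R has no pieces, then (∗) shows that Y is a component of Σ cut along R. The move then takes place in Y, and (i) holds by (1).

So suppose that R has a piece, whose slope then lies in π(P) ∩ π(P′), and that (i) fails. By symmetry, we may assume that some piece a of P has Δ(a, b) ≥ 2 for every piece b of R. By Lemma 1(a) equality holds, and all the pieces of R are seams with the same two ends A, B as a.

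Take the slope of a to be ∞. The slopes of R then have the form p/2 with p odd. Two distinct slopes of this form have Δ ≥ 4, so by Lemma 1(a) all pieces of R have the same slope δ.

Now (∗) applies to δ, and shows that the two boundary circles other than A and B lie in R ∪ ∂Σ. No curve of P or P′ crosses them, so every seam of P or P′ has ends A, B. Since a piece of P crosses a piece of P′ at most twice, Lemma 1(b) gives (ii). ∎

**Proof of Theorem A.** Fix a slope x. For a pants decomposition P, define

$$m(P)=\min_{s\in\pi(P)}d(x,s),\qquad M(P)=\max_{s\in\pi(P)}d(x,s),\qquad f(P)=\frac{m(P)+M(P)}2 .$$

Let P and P′ be adjacent, and apply Lemma 2.

- In case (i), m(P′) ≤ m(P) + 1 and M(P′) ≤ M(P) + 1.
- In case (ii), m(P′) ≤ M(P) and M(P′) ≤ m(P) + 2.

In either case, adding the two inequalities gives

$$f(P')\le f(P)+1. \tag{2}$$

Consider a path of length n from Q ∪ {x} to Q ∪ {y} that leaves ℱ_Q. By (1), f equals 0 at the start and d(x, y) at the end. The first move that leaves ℱ_Q replaces a curve of Q. It therefore keeps the curve of Y, and by (1) it does not change f. Applying (2) to the other moves gives

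$$d(x,y)\le n-1 .$$

So ℱ_Q contains a shorter path with the same endpoints, and the given path is not a geodesic. ∎

**Remark.** The same proof gives [2, Theorem 1.3], where an edge may consist of k moves with disjoint supports. Two pieces still cross at most twice, so only the uses of (∗) need a new justification. We applied (∗) only to circles that can be joined to δ in Y without crossing R. Such a circle lies in the closure of the component X of Σ ∖ R containing δ. It misses δ, and X is a one-holed torus or a four-holed sphere, so it lies in ∂X.

Thus (2) holds for these edges too. If they have length 1, then ℱ_Q is isometrically embedded. If they have length √k, then every edge leaving ℱ_Q increases f by less than its length, so ℱ_Q is totally geodesic.

## 4. Supplement: a retraction

**Theorem B.** *There is a map r from pants decompositions to slopes such that*

- *d(r(P), r(P′)) ≤ 1 whenever P and P′ are adjacent, and*
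- *r(P) = δ whenever P contains a curve δ of Y.*

*In particular, P ↦ Q ∪ {r(P)} is a distance non-increasing retraction of 𝒫(Σ) onto ℱ_Q.*

*Proof.* Call two slopes *close* if Δ ≤ 1, and a *far pair* if Δ = 2.

**Step 1: a clique H(P).** If π(P) contains no far pair, put H(P) = π(P).

Otherwise, choose coordinates in which a far pair is {∞, 1/2}. By Lemma 1(a), every p/q ∈ π(P) has q ≤ 2 and |2p − q| ≤ 2. Hence π(P) ⊂ {∞, 0, 1/2, 1}, and the far pair is unique. Let H(P) be the set of its common neighbours, which is {0, 1} in these coordinates.

In both cases, the elements of H(P) are close to each other and to every element of π(P).

**Step 2: if P and P′ are adjacent, each s ∈ H(P) is close to an element of H(P′).** This is clear if the move takes place in Y. Otherwise π(P) and π(P′) share a slope, as in the proof of Lemma 2. By Step 1 we are done if π(P) meets H(P′), so assume it does not.

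The shared slope then belongs to the far pair of P′. Choose coordinates in which the shared slope is ∞ and its partner is 1/2. Then H(P′) = {0, 1}, and neither 0 nor 1 lies in π(P). If 1/2 ∈ π(P), then H(P) = H(P′), so assume also that 1/2 ∉ π(P).

Since ∞ ∈ π(P), all slopes in π(P) have denominator at most 2. The only such slopes close to 1/2 are 0, 1/2 and 1. Thus Lemma 2(i) fails, and every slope in π(P) is within distance 2 of 1/2. The neighbours of 1/2 lie in [0, 1], and adjacent rationals differ by at most 1. Therefore

$$\pi(P)\subset J:=[-1,2]\cup\{\infty\}.$$

Now s is close to ∞, so it is ∞ or an integer. Also, s either lies in π(P) or is adjacent to both members of a far pair in π(P). For an integer outside J, the neighbours in J lie in {2, ∞} or in {−1, ∞}, and neither set is a far pair. Hence s ∈ {∞, −1, 0, 1, 2}, and s is close to 0 or to 1.

**Step 3: choosing a vertex.** Build ℱ from one triangle by attaching the others one at a time along edges, and number the vertices in order of appearance. Each new vertex has exactly two earlier neighbours, and these are adjacent. So any vertex together with its earlier neighbours forms a clique. Let r(P) be the earliest element of H(P).

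Let P and P′ be adjacent, with r(P) no later than r(P′). By Step 2, some w ∈ H(P′) is close to r(P). Both r(P) and r(P′) are then close to w and no later than w, so they are close to each other. Finally, (1) gives r(P) = δ whenever P contains a curve δ of Y. ∎

## References

Statement numbers refer to the arXiv versions.

[1] J. Aramayona, H. Parlier, K. J. Shackleton, *Totally geodesic subgraphs of the pants complex*, Math. Res. Lett. 15 (2008), 309–320. arXiv:math/0608752.

[2] J. Aramayona, C. Lecuire, H. Parlier, K. J. Shackleton, *Convexity of strata in diagonal pants graphs of surfaces*, Publ. Mat. 57 (2013), 219–237. arXiv:1111.1187.

[3] J. L. Estévez, *Large flats in the pants graph*, arXiv:1306.3170.

[4] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[5] D. Margalit, *Automorphisms of the pants complex*, Duke Math. J. 121 (2004), 457–479.

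[6] H. A. Masur, Y. N. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000), 902–974.

[7] S. J. Taylor, A. Zupan, *Products of Farey graphs are totally geodesic in the pants graph*, J. Topol. Anal. 8 (2016). arXiv:1307.7268.
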